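\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{mainth}{Theorem}
\newtheorem{maincoro}{Corollary}

\numberwithin{equation}{section}

\makeatletter
\@namedef{subjclassname@2020}{\textup{2020} Mathematics Subject Classification}
\makeatother

\begin{document}

\title[Hybrid limits without degenerating limits]{Hybrid limits without degenerating limits for the equilibrium measures of endomorphisms of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

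\keywords{hybrid limit, degenerating limit, equilibrium measure, endomorphisms of projective spaces, Berkovich space}
\subjclass[2020]{Primary 37F80; Secondary 32H50, 37P50}


\begin{abstract}
Along a meromorphic family of rational functions, the equilibrium measures
converge both in the hybrid space and on the Riemann sphere, and these two
limit theorems are equivalent. The first is known in every dimension.
We show that the second holds only in dimension one. For every $k\ge2$,
there is an algebraic one-parameter family of endomorphisms of $\bP^k(\bC)$
whose equilibrium measures have no limit along any path to the degenerate
parameter. Moreover, in every dimension $k\ge 2$ and every degree $d\ge2$,
the limit can exist and disagree with the reduction of the non-archimedean
equilibrium measure.
\end{abstract}
\maketitle

\section{Introduction}

A holomorphic endomorphism $f$ of $\bP^k(\bC)$ of algebraic degree $d>1$ has a
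canonical equilibrium measure $\mu_f$. When $f$ degenerates in a meromorphic
family, one may look for a limit of $\mu_f$ either in the hybrid space or in the
phase space $\bP^k(\bC)$. For $k=1$ both limits exist and are described by one
non-archimedean measure, and Okuyama \cite{O} recently proved that each of
the two limit theorems implies the other. The hybrid limit theorem holds for
every $k$ \cite{F}. In this paper we settle the corresponding question in the
phase space, and the answer is negative for every $k\ge2$: the non-archimedean
measure may predict the wrong limit, and there may be no limit at all.

\subsection{Preliminaries}
Let $\End^k_d$ be the variety of holomorphic endomorphisms of $\bP^k(\bC)$ of
degree $d>1$, and let $\|\cdot\|$ be the maximum norm. The probability measure
$\mu_f$ satisfies $f^*\mu_f=d^k\mu_f$, gives no mass to proper algebraic
subsets, and depends continuously on $f\in\End^k_d$ (see \cite{DS}).

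A {\em meromorphic family} is a family $(f_t)_{0<|t|\ll1}$ in $\End^k_d$ whose
coefficients are meromorphic near $t=0$. We call it {\em algebraic} if they are
polynomials in $t$, and we write $\mu_t=\mu_{f_t}$. Fix $r\in(0,1)$ and give
$\bC((t))$ the $t$-adic norm with $|t|_r=r$. A meromorphic family defines an
endomorphism $f$ of the Berkovich projective space $\sP^k$ over $\bC((t))$.
Its equilibrium measure \cite{CL} is
\begin{gather}\label{eq:nu}
 \nu_f=\lim_{n\to\infty}d^{-kn}(f^n)^*\delta_{\xi_g},
\end{gather}
where $\xi_g$ is the Gauss point. Each $\xi\in\sP^k$ has homogeneous coordinates
of norm $1$ in its completed residue field $\cH(\xi)$. Reducing them modulo the
maximal ideal, we get the {\em reduced coordinates} of $\xi$, and hence a point
$\red(\xi)$ of the scheme $\bP^k_\bC$. The point $\red(\xi_g)$ is the generic point,
and $\red^{-1}(Z)$ is open for every algebraic subset $Z$ of $\bP^k_\bC$.

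\subsection{Meromorphic families}
After a rescaling of $t$, the {\em hybrid projective space} is a compactification
of $\bP^k(\bC)\times\{0<|t|\le r\}$ by $\sP^k$. For each form $P$ over $\bC$,
the function $(|P(X)|/\|X\|^{\deg P})^{(\log r)/\log|t|}$ extends continuously
to it, with the values $|P|/\|\cdot\|^{\deg P}$ on $\sP^k$. The {\em hybrid limit
theorem} of Favre \cite[Theorem B]{F} says that $\mu_t$, placed on the fiber over $t$,
tends weakly to $\nu_f$ in this space as $t\to0$.

The phase space counterpart is the following pair of assertions.
\begin{enumerate}
\item[(E)] The weak limit $\mu_0=\lim_{t\to0}\mu_t$ exists on $\bP^k(\bC)$.
\item[(R)] This limit satisfies $\mu_0(Z)=\nu_f(\red^{-1}(Z))$ for every algebraic subset $Z$.
\end{enumerate}
When $k=1$ and $\nu_f(\{\xi_g\})=0$, both hold. This is the {\em degenerating
limit theorem} of DeMarco--Faber \cite[Theorem B]{DF} (see also \cite{ODF}), and
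\cite[Theorem 1]{O} is its equivalence with the hybrid limit theorem.

Our main result is that (E) fails in every higher dimension.

\begin{mainth}\label{th:plane}
Let $k\ge2$ and let $d$ be a positive multiple of $18$. There are an algebraic
family $(f_t)$ in $\End^k_d$ with $\nu_f(\{\xi_g\})=0$, a point $p\in\bP^k(\bC)$,
and two sequences of radii $\rho_j,\rho_j'\to0$ with the following properties.
\begin{enumerate}[(i)]
\item If $|t_j|=\rho_j$, every weak limit point $\mu$ of $(\mu_{t_j})$ has $\mu(\{p\})=0$.
\item If $|t_j|=\rho'_j$, every weak limit point $\mu$ of $(\mu_{t_j})$ has $\mu(\{p\})\ge d^{-6}/8$.
\end{enumerate}
In particular, $\mu_t$ has no weak limit along any path tending to $t=0$.
\end{mainth}

With more room, every degree occurs and the whole mass oscillates.

\begin{mainth}\label{th:five}
Let $k\ge5$ and $d\ge2$. There are an algebraic family $(f_t)$ in $\End^k_d$, two
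disjoint planes $\Pi,\Pi'\subset\bP^k(\bC)$, and radii $\rho_j,\rho'_j\to0$ such that
every weak limit point of $(\mu_{t_j})$ is supported in $\Pi$ if $|t_j|=\rho_j$,
and in $\Pi'$ if $|t_j|=\rho_j'$.
\end{mainth}

Even when (E) holds, (R) can fail.

\begin{mainth}\label{th:wrong}
Let $k\ge2$ and $d\ge2$. There are an algebraic family $(f_t)$ in $\End^k_d$ with
$\nu_f(\{\xi_g\})=0$ and a point $p\in\bP^k(\bC)$ such that
\begin{gather*}
 \lim_{t\to0}\mu_t=\delta_p,\quad\text{whereas}\quad
 \nu_f(\red^{-1}(x))=0\quad\text{for every }x\in\bP^k(\bC).
\end{gather*}
\end{mainth}

Thus, for each $d\ge 2$, the degenerating limit theorem holds in $\End^k_d$ if and
only if $k=1$. A higher dimensional generalization of the DeMarco--Faber theorem was
announced in the introduction of \cite{F}. We know of no published version, and
the theorems above show that it cannot assert (E) or (R) without a further
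hypothesis. One sufficient hypothesis is
$\sum_{x\in\bP^k(\bC)}\nu_f(\red^{-1}(x))=1$, under which the argument of
\cite{O} applies in every dimension (Lemma \ref{th:tube}).

Our families contain a rotation, chosen by the Baire category theorem to be
extremely close to rational rotations. We take this idea from DeMarco--Okuyama
\cite{DO}, who used it for $k=1$ to make the potential of the bifurcation current
unbounded. In their examples the measures $\mu_t$ still converge. We do not decide
whether (E) can fail when $2\le k\le4$ and $18\nmid d$, nor whether it can fail
for a family defined over a number field.

\subsection{Models and compactifications}
For $k=1$, the convergence of $\mu_t$ also holds on blow-ups of
$\bP^1(\bC)\times\bD$, under the hypothesis of \cite[Corollary 1]{O}.
In addition, Kiwi--Nie \cite[Theorem A]{KN}, extending DeMarco \cite{D}, proved
that $f\mapsto\mu_f$ extends continuously to $\widehat{\End}{}^1_d$. Here
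$\widehat{\End}{}^k_d$ is the closure of the image of $f\mapsto(f^n)_{n\ge1}$ in the
product of the projective spaces of coefficients.

\begin{maincoro}\label{th:models}
Let $(k,d)$ and $(f_t)$ be as in Theorem \ref{th:plane} or Theorem \ref{th:five}.
Then $\mu_t$ converges on no modification of $\bP^k(\bC)\times\bD$ over $t=0$,
and $f\mapsto\mu_f$ has no continuous extension to $\widehat{\End}{}^k_d$.
\end{maincoro}

\subsection*{Organization of the paper}
Section \ref{sec:lemmas} collects the tools. The construction on $\bP^2$ that gives
Theorem \ref{th:plane} occupies Section \ref{sec:plane}. Section \ref{sec:others}
is independent of that construction, apart from one short argument, and contains
the remaining proofs.

\section{Preliminary lemmas}\label{sec:lemmas}

The {\em backward chain} of $f\in\End^k_d$ is the Markov chain $X_0,X_1,\ldots$ in
which $X_{n+1}$ is chosen uniformly among the $d^k$ preimages of $X_n$, counted with
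multiplicity. If $X_0$ has law $m$, then $X_n$ has law $d^{-kn}(f^n)^*m$. In particular
$\mu_f$ is stationary. A {\em torus} is a set $\{|\ell_0|=\cdots=|\ell_k|\}$ in
$\bP^k(\bC)$, where $\ell_0,\ldots,\ell_k$ is a basis of linear forms.
The first lemma is standard.

\begin{lemma}\label{th:time}
Let $X_0$ have the Haar measure of a torus as its law. Then the law of $X_n$ tends to
$\mu_f$. For a fixed torus, a meromorphic family $(f_t)$, and a smooth function $\varphi$,
\begin{gather*}
 \Bigl|\bE\varphi(X_n)-\int\varphi\,d\mu_t\Bigr|\le Cd^{-n}\log\frac1{|t|}
\end{gather*}
for all $n$ and all small $t\ne0$, where $C$ does not depend on $n$ or $t$.
\end{lemma}

\begin{proof}
Let $F$ be a homogeneous lift of $f$, and put $g_0=\log\max_i|\ell_i|$ and
$g_n=d^{-n}g_0\circ F^n$. The law of $X_n$ is $(dd^cg_n)^k$, and $\mu_f=(dd^cg)^k$ for
$g=\lim_n g_n$. Integration by parts bounds the difference in question by
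a constant times
\begin{gather*}
 \|\varphi\|_{C^2}\sup|g-g_n|\le\|\varphi\|_{C^2}\,d^{-n}\sup|g_0\circ F-d\,g_0|.
\end{gather*}
In a meromorphic family, the Nullstellensatz over the field of meromorphic germs gives
$|t|^{C}\le\|F_t(X)\|/\|X\|^d\le|t|^{-C}$, so the last supremum is $O(\log(1/|t|))$.
\end{proof}

In particular, a closed set that contains a torus and contains its own preimage carries $\mu_f$.

For an algebraic subset $Z$ defined by forms $P_i$, put
$h_Z(X)=\max_i|P_i(X)|/\|X\|^{\deg P_i}$. The next lemma is the first half of the proof of
\cite[Theorem 1]{O}, read in dimension $k$.

\begin{lemma}\label{th:tube}
For every meromorphic family and every algebraic subset $Z$,
\begin{gather*}
 \nu_f(\red^{-1}(Z))=\lim_{s\searrow0}\liminf_{t\to0}\mu_t(h_Z<|t|^s)
 =\lim_{s\searrow0}\limsup_{t\to0}\mu_t(h_Z<|t|^s).
\end{gather*}
If $\sum_{x\in\bP^k(\bC)}\nu_f(\red^{-1}(x))=1$, then {\rm(E)} and {\rm(R)} hold.
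\end{lemma}

\begin{proof}
By the hybrid limit theorem, the lower and upper limits in $t$ lie between
$\nu_f(h_Z<r^s)$ and $\nu_f(h_Z\le r^s)$. Since $\red^{-1}(Z)=\{h_Z<1\}$, the equalities
follow. They show that every weak limit point $\mu$ of $(\mu_t)$ has
$\mu(\{x\})\ge\nu_f(\red^{-1}(x))$ for all $x\in\bP^k(\bC)$. If the right sides add up
to $1$, then $\mu=\sum_x\nu_f(\red^{-1}(x))\delta_x$.
\end{proof}

\begin{lemma}\label{th:suspend}
Let $(f_t)$ be an algebraic family in $\End^l_d$, let $k>l$, and regard $\bP^l$ as a
linear subspace of $\bP^k$. There is an algebraic family $(\tilde f_t)$ in $\End^k_d$ such that
$\mu_{\tilde f_t}-\mu_{f_t}\to0$ weakly as $t\to0$, and
$\nu_{\tilde f}(\red^{-1}(Z))=\nu_f(\red^{-1}(Z\cap\bP^l))$ for all algebraic $Z$.
In particular, $\nu_{\tilde f}(\{\xi_g\})=0$.
\end{lemma}

\begin{proof}
Let $F_t$ be a lift with coefficients in $\bC[t]$, and put
$\tilde f_t[X:w]=[t^dF_t(X):w_1^d:\cdots:w_{k-l}^d]$. For small $t$, the set
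$\{\|w\|\le|t|\,\|X\|\}$ contains a torus and its own preimage, so it carries
$\mu_{\tilde f_t}$. On this set, the projection $[X:w]\mapsto[X:0]$ moves points by $O(|t|)$
and takes the backward chain of $\tilde f_t$ to that of $f_t$. Hence it takes
$\mu_{\tilde f_t}$ to $\mu_{f_t}$ by Lemma \ref{th:time}. Now apply Lemma \ref{th:tube}.
\end{proof}

Our maps of $\bP^2$ are built from perturbations of the identity along a curve. Let
$\sigma$ be a ternary form of degree $m\ge1$, and $H$ a triple of ternary forms of degree
$m+1$. We call $(\sigma,H)$ {\em admissible} if the cross product $X\times H(X)$ has no zero on
the curve $\{\sigma=0\}$ and if, for every $X'\in\bP^2(\bC)$, this curve meets
$\{(X\times H(X))\cdot X'=0\}$ in a finite set. We denote the intersection cycle by $B(X')$.
It has degree $(m+1)^2-1$.

\begin{lemma}\label{th:hole}
\begin{enumerate}[(i)]
\item If $(\sigma,H)$ is admissible and $s\ne0$ is small, then $F_s(X)=\sigma(X)X+sH(X)$
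defines an element of $\End^2_{m+1}$. As $s\to0$, the cycle $F_s^{-1}(X')$ tends to
$[X']+B(X')$, uniformly in $X'$ and locally uniformly in $(\sigma,H)$.
\item Suppose that $(\sigma,H)$ has coefficients in $\bC(t)$ and is admissible for all small
$t\neq0$. Given $M>0$, the following holds for every large integer $N$ and all small
$t\ne0$. The map $F_{t^N}$ lies in $\End^2_{m+1}$, and for every $X'$ the points of
$F_{t^N}^{-1}(X')$ can be matched with those of $[X']+B(X')$ within Fubini--Study
distance $|t|^M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\|X\|=1$ and $F_s(X)=0$, then $X\times H(X)=0$ and $\sigma(X)=O(s)$. This is
impossible for small $s$. Locally in $X'$, choose linear coordinates, depending
holomorphically on $X'$, in which $X'=[0:0:1]$. Consider the family of subschemes of
$\bP^2$, parametrized by $(X',s,\sigma,H)$, that is defined by the $2\times2$ minors of
\begin{gather*}
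 \begin{pmatrix}X_1&X_2&-s\\ H_1&H_2&\sigma\end{pmatrix}.
\end{gather*}
For $s\neq0$ the fiber is $F_s^{-1}(X')$, since $X_1H_2-X_2H_1$ then lies in the ideal of
the other two minors. For $s=0$ the fiber is finite, and its cycle is $[X']+B(X')$ if
$\sigma(X')\ne0$. The total space therefore has the expected codimension $2$, so it is
Cohen--Macaulay. Being finite over a smooth base, it is flat
\cite[Theorems 18.18 and 18.16]{E}. Hence the cycles of the fibers vary continuously,
and they equal $[X']+B(X')$ at $s=0$ for every $X'$.

(ii) Let $s(\rho)$ be the supremum of those $s_0\le1$ for which the conclusion holds for
$F_s$ whenever $|t|=\rho$ and $0<|s|\le s_0$. This function is semialgebraic, and it is
positive by (i). So $s(\rho)>\rho^N$ for large $N$ and small $\rho$ \cite[\S2.6]{BCR}.
\end{proof}

We fix a measurable choice of such matchings. The preimage matched with $X'$ is called
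{\em trivial}, and the others {\em nontrivial}.

We use two kinds of admissible pairs. Write $X=[a:b:c]$ and $p=[0:1:0]$. For $e\ge2$, put
\begin{gather*}
 J_{e,s}(X)=a^{e-1}X-s\,(c^e,0,b^e).
\end{gather*}
Here $B(X')$ consists of the points $[0:v:1]$, each taken $e-1$ times, where $v$ runs over
the $e+1$ roots in $\bP^1$ of
\begin{gather}\label{eq:J}
 a'v^{e+1}-c'v+b'=0.
\end{gather}
The root $v=\infty$ gives the point $p$. The second kind comes from conics.

\begin{lemma}\label{th:conic}
Let $X(v)$ and $\Gamma(v)$ be triples of linearly independent polynomials over $\bC(t)$, of
maximal degrees $2$ and $8$ respectively. Suppose that $\Gamma$ has no zero and that
$\Gamma\cdot X=0$. Then there is a pair $(\sigma,H)$ over $\bC(t)$ with $m=2$, admissible for
small $t\ne0$, for which $B(X')$ consists of the points $X(v)$, where $v$ runs over the eight
roots in $\bP^1$ of $\Gamma(v)\cdot X'=0$.
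\end{lemma}

\begin{proof}
Let $\sigma=0$ be the smooth conic parametrized by $X(v)$. On $\bP^1$, the Koszul complex
\begin{gather*}
 0\to\cO(4)\xrightarrow{\ X\ }\cO(6)^3\xrightarrow{\ X\times\ }\cO(8)^3
 \xrightarrow{\ X\cdot\ }\cO(10)
\end{gather*}
is exact, and $H^1(\cO(4))=0$. So $\Gamma=X\times H$ for a triple $H$ of polynomials of degree
at most $6$. Each such polynomial is a cubic form in $X(v)$.
\end{proof}

\section{Proof of Theorem \ref{th:plane}}\label{sec:plane}

By Lemma \ref{th:suspend} we may take $k=2$. Write $d=18e$.

\subsection{The family}
Put $\epsilon=t^K$, $\eta=\epsilon^7$, and $J=J_{2,\eta}$. We choose the integer $K\ge250$ so
large that Lemma \ref{th:hole}(ii) holds for $J$ with $M=4$. Apply Lemma \ref{th:conic} to
\begin{align*}
 X_R(v)&=(v^2+\epsilon,\ v,\ \epsilon^8v^2),&
 \Gamma_R(v)&=(-v^7,\ v^8+\epsilon v^6+\epsilon^8v,\ -1),\\
 X_T(v)&=(t,\ v^2-t^{17},\ v),&
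 \Gamma_T(v)&=(v^8+t^{16},\ 1,\ -v-tv^7),
\end{align*}
and let $R$ and $T$ be the resulting cubic maps $\sigma X+t^NH$. Let $I=J_{e,t^N}$ if $e\ge2$,
and let $I$ be the identity if $e=1$. We choose $N$ so large that Lemma \ref{th:hole}(ii) holds
for $R$, $T$, and $I$ with $M=9K$. For $|\lambda|=1$, put
\begin{gather*}
 S[a:b:c]=[a+c:b:c],\qquad D[a:b:c]=[a:\lambda b:c],\\
 f_t=R\circ T\circ S^{-1}\circ I\circ S^{-1}\circ J\circ S^{-1}\circ D^{-1}.
\end{gather*}
After clearing denominators, this is an algebraic family in $\End^2_d$, defined on a punctured
disk that does not depend on $\lambda$. We assume that $\omega=\lambda^{-2}\ne1$, and put
\begin{gather*}
 \kappa_0=0,\qquad\kappa_j=\omega(\kappa_{j-1}+1)=\omega\,\frac{\omega^j-1}{\omega-1}.
\end{gather*}

A {\em step} of the backward chain of $f_t$ consists of four successive {\em moves}
\begin{gather*}
 R^{-1},\qquad S\circ T^{-1},\qquad S\circ I^{-1},\qquad D\circ S\circ J^{-1},
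\end{gather*}
called the $R$-, $T$-, $I$-, and $J$-move. Whether a move uses the trivial preimage is independent
of the past. A $J$-move is nontrivial with probability $3/4$. We call a step trivial if its four
moves are trivial. This has probability $\theta=d^{-2}$.

We use the coordinates
\begin{gather*}
 z=b/a,\qquad y=c/a,\qquad\zeta=y/\eta,\qquad\alpha=a/c,\qquad\beta=b/c.
\end{gather*}
A point is {\em outer} if $c\ne0$ and $\re\alpha\ge1/2$. It is {\em inner of age $j$} if $a\ne0$
and its {\em defect} $|\zeta-\kappa_jz^2|$ is at most $|\epsilon|^{1/2}$. The age is a label that we
carry along the chain. We put $V=\log\max\{1,|\alpha|,|\beta|\}$ at outer points and
$V=\log^+|z|$ at inner points. In both cases $\log^+|z|\le V+\log2$.

The plan is as follows. The map $R$ sends the chain into a thin tube around the line $c=0$. There
$J$ and $D$ record the age in the coefficient $\kappa_j$. If $\kappa_j$ is small, then $R$ can
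send the chain close to $z=0$. This is harmless unless $z$ is as small as a certain power of $t$.
In that case $T$ and $R$ can send the chain near $p$, where it stays for a long time. So a near
resonance $\kappa_j\approx0$ acts only while $|t|$ is not too small.

\subsection{One move}
Put $L=\log(1/|t|)$. Constants may depend on $\lambda$ and $d$, and $u\sim u'$ means that
$u/u'\to1$ uniformly as $t\to0$. Primes refer to the point before a move.

\begin{lemma}\label{th:move}
There is $C>1$ such that the following holds for all small $t$ and all $\Theta\in[2,L]$.
Let $X$ be obtained from $X'$ by one move, where $|t|^{1/5}\le|z'|\le|t|^{-1/5}$. Suppose that
$X'$ is either outer with $|\alpha'|\le\Theta$, or inner of age $j$. In the second case,
if the move is an $R$-move, suppose also that $|\kappa_j|\ge1/\Theta$.
\begin{enumerate}[(i)]
\item A trivial move changes the coordinates $(\alpha,\beta)$ of an outer point by $O(t)$, apart
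from the maps $S:\alpha\mapsto\alpha+1$ and $D:\beta\mapsto\lambda\beta$. It raises the defect of an
inner point by $O(\epsilon)$, where the age grows by one in a $J$-move and is otherwise unchanged.
\item A nontrivial $R$-move ends at an inner point of age $0$ and defect $O(\epsilon)$. Any other
nontrivial move ends at an outer point with $\alpha=1+O(|t|^{1/2})$.
\item In all cases, $|z|\ge\min\{|z'|,|z'|^{1/C}\}/(C\Theta)$ and $V\le V'+C$.
For a nontrivial $J$-move, $V\le V'/3+C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $|y'|\le2$. In the chart used for each point below, its coordinates are $O(1/t)$. So the
matching error of Lemma \ref{th:hole}, measured in that chart, is $O(t^2)$ for $J$ and
$O(\epsilon^8)$ for $R$, $T$, and $I$.

{\em Trivial moves.} The assertion on outer points is clear. Let $X'$ be inner. The trivial
preimages under $R$, $T$, and $I$ change $z$ by $O(\epsilon^8)$ and $\zeta$ by $O(\epsilon)$.
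The map $S$ divides $z$ and $\zeta$ by $1+y=1+O(\epsilon^6)$. The map $J$ is
\begin{gather*}
 (z,y)\mapsto\Bigl(\frac{z}{1-\eta y^2},\ \frac{y-\eta z^2}{1-\eta y^2}\Bigr).
\end{gather*}
The trivial preimage has $|y|\le1$, so passing to it replaces $(z,\zeta)$ by
$(z,\zeta+z^2)+O(\epsilon^6)$. Finally, $D$ takes the curve $\zeta=\kappa z^2$ to
$\zeta=\omega\kappa z^2$. This proves (i), and also (iii) for trivial moves.

{\em Nontrivial $T$-, $I$-, and $J$-moves.} For $I$ and $J$, the equation for $v$ is
$v^m-y'v+z'=0$, with $m=e+1$ and $m=3$ respectively. For $T$ we put $m=8$, and the equation is
\begin{gather}\label{eq:T}
 v^8-y'(v+tv^7)+z'+t^{16}=0.
\end{gather}
In each case,
\begin{gather*}
 C^{-1}\min\{|z'|,|z'|^{1/m}\}\le|v|\le C\max\{1,|z'|^{1/m}\}.
\end{gather*}
In particular $|v|\ge|t|^{1/5}/C$. So the move ends at a point with $\alpha=1+O(|t|^{1/2})$ and
$|\beta|\sim|v|$. This gives (ii) and (iii).

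{\em Nontrivial $R$-moves.} The equation is
\begin{gather}\label{eq:R}
 z'v^8-v^7+\epsilon z'v^6+\epsilon^8z'v=y',
\end{gather}
and the point $X_R(v)$ has $z=v/(v^2+\epsilon)$ and $\zeta=\epsilon v^2/(v^2+\epsilon)$. Therefore
\begin{gather}\label{eq:land}
 \text{if $v=1/u$ or $v=\epsilon u$, with $u=O(1/t)$, then $X_R(v)$ has }
 z=\frac{u}{1+\epsilon u^2}\text{ and }\zeta=O(\epsilon).
\end{gather}

If $X'$ is outer, put $v=1/u$. Then \eqref{eq:R} becomes
\begin{gather}\label{eq:Rout}
 u^8-\epsilon^8\beta'u^7-\epsilon\beta'u^2+\alpha'u-\beta'=0.
\end{gather}
All roots have $|u|\le2e^{V'}$. Dividing by $\alpha'$, we also get $|z'|\le5\max\{|u|,|u|^8\}$.
With \eqref{eq:land}, this proves (ii) and (iii).

If $X'$ is inner, put $v=\epsilon u$. Then \eqref{eq:R} becomes
\begin{gather}\label{eq:Rin}
 \epsilon z'u^8-u^7+z'u^6+\epsilon^2z'u=\zeta',
\end{gather}
and $\zeta'\sim\kappa_jz'^2$. By Rouch\'e's theorem, seven roots have $|u|\le C\max\{1,|z'|\}$.
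For these, \eqref{eq:Rin} gives $|\kappa_jz'^2|\le2(|u|^7+|z'|\,|u|^6)$, whence
\begin{gather*}
 |u|\ge\tfrac12\min\{|\kappa_jz'^2|^{1/7},|\kappa_jz'|^{1/6}\}
 \ge\min\{|z'|,|z'|^{1/6}\}/(2\Theta).
\end{gather*}
The sum of all the roots is $1/(\epsilon z')$, so the eighth root has $v\sim1/z'$ and gives $z\sim z'$.
Again \eqref{eq:land} yields (ii) and (iii).
\end{proof}

The errors in (i) are negligible over $O(L)$ moves. Suppose that the chain starts with
$\re\alpha\ge1$, or with defect $O(\epsilon)$. Then it remains outer or inner for $O(L)$ moves,
as long as the bounds on $z$, $\alpha$, and $\kappa_j$ in the lemma hold. If it is inner of age
$j$ at the end of a step, then $j\ge1$ and the last $j-1$ steps were trivial.

\subsection{Irrational rotations}

\begin{lemma}\label{th:irrational}
If $\lambda$ is not a root of unity, there are radii $\rho_j\to0$ for which assertion {\rm(i)} of
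Theorem \ref{th:plane} holds.
\end{lemma}

\begin{proof}
There are infinitely many $n$ such that $|\omega^j-1|\ge1/n$ for $1\le j\le n$. Indeed, it suffices
to let $n+1$ be a continued fraction denominator of $(\arg\omega)/2\pi$. Take a large such $n$, and
let $|t|=\exp(-n^2)$ and $\Theta=4n$. Run the chain for $n$ steps, starting from the Haar measure of
the torus $\{|\alpha-2|=|\beta|=1\}$.

We claim that Lemma \ref{th:move} applies to all $4n$ moves. Suppose that it has applied so far.
Then an outer point has $|\alpha|\le\Theta$. An inner point that undergoes an $R$-move has age
$j\in[1,n]$, so $|\kappa_j|\ge1/(2n)$. By Lemma \ref{th:move}(iii),
$\bigl|\log|z|\bigr|=O(n\log n)=o(L)$. So the lemma applies to the next move, and the claim follows.

A $J$-move is nontrivial with probability $3/4$, so
\begin{gather*}
 \bE V(X_{i+1})\le\Bigl(\frac14+\frac34\cdot\frac13\Bigr)\bE V(X_i)+4C
 =\frac12\bE V(X_i)+4C.
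\end{gather*}
Hence $\bE\log^+|z(X_n)|\le C'$, with $C'$ independent of $n$ and $t$. For $A>1$, the probability that
$X_n$ lies in the open neighborhood $\{|b|>A\max\{|a|,|c|\}\}$ of $p$ is thus at most $C'/\log A$.
Since $d^{-n}L\to0$, Lemma \ref{th:time} shows that every weak limit point of $\mu_t$ along these
circles gives this neighborhood mass at most $C'/\log A$. Let $A\to\infty$.
\end{proof}

\subsection{Rational rotations}
The point of the next lemma is that the bound does not depend on the order of $\omega$.

\begin{lemma}\label{th:rational}
Suppose that $\omega$ has finite order $q\ge2$. For every open neighborhood $U$ of $p$, we have
$\mu_t(U)>\theta^3/8$ for all small $t\ne0$.
\end{lemma}

\begin{proof}
Choose $A$ so large that $U$ and $W=\{|\alpha-1|<1/2,\ |\beta|<A\}$ cover the line $a=c$.
We let the chain be stationary with law $\mu_t$. From any point, a nontrivial $J$-move ends within
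$O(t^4)$ of that line. So, for small $t$,
\begin{gather}\label{eq:cover}
 \mu_t(U)+\mu_t(W)\ge3/4.
\end{gather}
In the rest of the proof, constants may also depend on $A$.

{\em A path from $W$ towards $p$.} From each point of $W$ we choose a path of $q+2$ steps as follows.
All moves that are not mentioned are trivial.

In step $1$, we make a nontrivial $R$-move. The roots of \eqref{eq:Rout} are bounded, and their seventh
elementary symmetric function has modulus $|\alpha'|\ge1/2$. So we can choose a root with $|u|\ge1/2$.
By \eqref{eq:land}, we reach an inner point of age $0$ with $z$ and $1/z$ bounded.

Steps $2,\ldots,q$ are trivial. They end at an inner point of age $q$, with $z$ and $1/z$ still bounded.
Since $\kappa_q=0$, this point has $|\zeta|\le|\epsilon|^{1/2}\le|t|^{125}$.

In step $q+1$, the term $z'u^6$ of \eqref{eq:Rin} dominates the others on the circle $|u|=|t|^{20}$.
So a nontrivial $R$-move leads to a point with $z=O(t^{20})$ and $y=O(\eta)$. We then make a nontrivial
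$T$-move. By \eqref{eq:T}, $|v|\sim|t|^2$, so $X_T(v)$ has $z=O(t^3)$ and $|y|\sim|t|$. These two
estimates still hold at the end of the step.

In step $q+2$, equation \eqref{eq:R} has seven roots in the unit disk, and they satisfy
$-v^7=y'+O(t^3)$. By \eqref{eq:land}, a nontrivial $R$-move leads to an inner point of age $0$ with
$|z|\sim|t|^{-1/7}$. At the end of the step its age is $1$.

We call this path {\em special}. Given its starting point, it has probability at least $\theta^{q+2}$.

{\em Staying near $p$.} Put $m=\theta^{1-q}/2$, which is an integer. Suppose that a special path is
followed by at most $m$ steps, among which there are no $q-1$ consecutive trivial ones. Then inner
points that undergo an $R$-move have age in $[1,q-1]$, and $\alpha$ stays bounded at outer points.
By induction, Lemma \ref{th:move} applies to all these moves with a constant $\Theta$, and it gives
\begin{gather*}
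 |t|^{-s}\le|z|=O(|t|^{-1/7})
\end{gather*}
for some $s>0$ independent of $t$. Since $|y|\le2$, the final point lies in $U$ when $t$ is small.
The condition on these later steps fails with probability at most $m\theta^{q-1}=1/2$, independently
of the past.

{\em Counting.} Put $n=m+q+2$. For $0\le i<m$, let $E_i$ be the event that $X_i\in W$, that steps
$i+1,\ldots,i+q+2$ follow the special path, and that steps $i+q+3,\ldots,n$ include no $q-1$ consecutive
trivial ones. Then $E_i$ has probability at least $\mu_t(W)\theta^{q+2}/2$, and $X_n\in U$ on $E_i$.

These events are disjoint. Indeed, suppose that $E_i$ and $E_j$ both occur, with $i<j$. The $q-1$ steps
$j+2,\ldots,j+q$ are trivial, and $j+q\ge i+q+1$. Steps $i+q+1$ and $i+q+2$ are nontrivial, so this run
of trivial steps comes after step $i+q+2$. This contradicts $E_i$. Therefore
\begin{gather*}
 \mu_t(U)\ge m\,\mu_t(W)\,\theta^{q+2}/2=\theta^3\mu_t(W)/4.
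\end{gather*}
Together with \eqref{eq:cover}, this gives $\mu_t(U)\ge3\theta^3/(16+4\theta^3)>\theta^3/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:plane}]
Let $U_j$ be the open ball of radius $1/j$ about $p$. For large $j$, let $O_j$ be the set of $\lambda$ on
the unit circle for which there is $\rho\in(0,1/j)$ such that $\mu_t(U_j)>\theta^3/8$ whenever $|t|=\rho$.
The function $(\lambda,t)\mapsto\mu_t(U_j)$ is lower semicontinuous, so $O_j$ is open. It is dense by
Lemma \ref{th:rational}. By the Baire category theorem, $\bigcap_jO_j$ contains some $\lambda$ that is
not a root of unity. For this $\lambda$, assertion (ii) holds by the definition of $O_j$, and
assertion (i) holds by Lemma \ref{th:irrational}.

It remains to see that $\nu_f(\{\xi_g\})=0$. Every nontrivial preimage under $R$, $T$, $I$, or $J$ lies
within $O(|t|^{1/2})$ of $\{abc=0\}$, and every trivial move differs from a fixed linear map by $O(t)$.
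So for each $n$ there is a finite union $Z_n$ of lines such that $X_n$ lies within $O(|t|^{1/2})$ of
$Z_n$, unless all $n$ steps are trivial. By stationarity and Lemma \ref{th:tube},
$\nu_f(\red^{-1}(Z_n))\ge1-\theta^n$. As $\xi_g\notin\red^{-1}(Z_n)$, we get
$\nu_f(\{\xi_g\})\le\theta^n$ for every $n$.
\end{proof}

\section{Proofs of Theorems \ref{th:five} and \ref{th:wrong} and Corollary \ref{th:models}}\label{sec:others}

\begin{proof}[Proof of Theorem \ref{th:five}]
By Lemma \ref{th:suspend} we may take $k=5$. For $|\lambda|=1$ with $\lambda\ne1$, and
$Y=(x,y,v)\in\bC^3$, put
\begin{gather*}
 G_{\lambda,t}(Y)=\bigl(x^d+\lambda v^d,\ y^d+v^d,\ t^{-1}v^{d-1}(x-y)\bigr).
\end{gather*}
This map vanishes only at $0$, so it extends to an element of $\End^3_d$. Let $m_{\lambda,t}$ be the
equilibrium measure of the extension. A large closed ball in $\bC^3$, independent of $t$ for
$0<|t|\le1$, contains its own preimage and so carries $m_{\lambda,t}$. Consider
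\begin{gather*}
 f_t[Y_1:Y_2]=[G_{\lambda_1,t}(Y_1):G_{\lambda_2,t}(Y_2)]\quad\text{on }\bP^5(\bC).
\end{gather*}
The projection $\bC^6\setminus\{0\}\to\bP^5(\bC)$ takes the product of the two backward chains to the
backward chain of $f_t$. By Lemma \ref{th:time}, it takes $m_{\lambda_1,t}\otimes m_{\lambda_2,t}$ to $\mu_t$.

We have $G_{\lambda,t}^{-1}(Y')=G_{\lambda,1}^{-1}(x',y',tv')$, and the right side also makes sense for
$t=0$. The resulting {\em limit chain} has two kinds of transitions:
\begin{align}
 &v=0,\qquad x^d=x',\qquad y^d=y';\label{eq:first}\\
 &x=y,\qquad(1-\lambda)y^d=x'-\lambda y',\qquad v^d=y'-y^d.\label{eq:second}
\end{align}

Suppose first that $\lambda^{d^j}=1$ for some $j$. From any point, \eqref{eq:second} leads to $x=y$. Then
$j$ transitions \eqref{eq:first} can lead to $x=\lambda y$, and \eqref{eq:second} then gives $x=y=0$.
One more transition gives $Y=0$, which is absorbing. So the probability that the limit chain is at $0$
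after $n$ steps tends to $1$, uniformly in the starting point. For fixed $n$, the cycle of $n$-th preimages
is a continuous semialgebraic function of $(Y',t)$. Hence it is H\"older continuous on compact sets
\cite[\S2.6]{BCR}. By stationarity,
\begin{gather}\label{eq:small}
 \lim_{s\searrow0}\liminf_{t\to0}m_{\lambda,t}(\|Y\|<|t|^s)=1.
\end{gather}

Suppose next that $\lambda$ is not a root of unity. Over every valued extension of $\bC((t))$ we have
$\|G_{\lambda,1}(Y)\|=\|Y\|^d$. So the iterated preimages of $\xi_g$ have $\|Y\|\le1$, and their reduced
coordinates are related by \eqref{eq:first} or \eqref{eq:second}. By induction, these coordinates have
$xy\ne0$, and $x/y$ is either transcendental over $\bC$ or a root of unity. Indeed, this property of $Y'$
gives $x'-\lambda y'\ne0$. By \eqref{eq:nu}, the open set $\red^{-1}(0)$ is null for the non-archimedean
equilibrium measure. Lemma \ref{th:tube} then gives
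\begin{gather}\label{eq:large}
 \lim_{t\to0}m_{\lambda,t}(\|Y\|<|t|^s)=0\quad\text{for every }s>0.
\end{gather}

Put $\varphi=\|Y_1\|/(\|Y_1\|+\|Y_2\|)$. By \eqref{eq:small} and \eqref{eq:large},
$\int\varphi\,d\mu_t\to0$ for a dense set of pairs $(\lambda_1,\lambda_2)$. By symmetry,
$\int\varphi\,d\mu_t\to1$ for another dense set. For $j\ge1$, consider the pairs for which
$\int\varphi\,d\mu_t<1/j$ on some circle $|t|=\rho<1/j$, and the pairs for which
$\int\varphi\,d\mu_t>1-1/j$ on some such circle. These sets are open and dense. A pair that lies in all of
them gives the theorem, with $\Pi=\{Y_1=0\}$ and $\Pi'=\{Y_2=0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:wrong}]
By Lemma \ref{th:suspend} we may take $k=2$. For $|\lambda|=1$, put
\begin{gather*}
 A_\lambda[a:b:c]=[\lambda a+c:b:c],\qquad f_t=J_{d,t}\circ A_\lambda^{-1}.
\end{gather*}
By Lemma \ref{th:hole}(i), every weak limit point of $(\mu_t)$ is stationary for the Markov kernel
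\begin{gather*}
 P_\lambda(X')=d^{-2}(A_\lambda)_*\bigl([X']+B(X')\bigr),
\end{gather*}
where $B$ is given by \eqref{eq:J} with $e=d$. This kernel is continuous in $(\lambda,X')$, and the point
$p$ is absorbing.

Suppose that $\lambda$ has order $q\ge2$, so that $A_\lambda^q$ is the identity. From any point, a nontrivial
step followed by $q-1$ trivial ones leads to the line $a=0$. There $v=\infty$ is a root of \eqref{eq:J}.
So $p$ is reached in $q+1$ steps with probability at least $d^{-2(q+1)}$, and $\delta_p$ is the only
stationary probability measure.

Let $U_j$ be the open ball of radius $1/j$ about $p$, and let $O_j$ be the set of $\lambda$ for which every
$P_\lambda$-stationary probability measure gives $U_j$ mass greater than $1-1/j$. We have just seen that
$O_j$ is dense. Its complement is closed, by weak compactness and the continuity of the kernel. So we may
fix $\lambda\in\bigcap_jO_j$ that is not a root of unity. Then $\mu_t\to\delta_p$.

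We claim that the reduced coordinates of every iterated preimage of $\xi_g$ have the form
$[\alpha:\beta:1]$, where $\beta$ is transcendental over $\bC(\alpha)$, and $\alpha$ is either
transcendental over $\bC$ or equal to $1+\lambda+\cdots+\lambda^j$ for some $j\ge0$. Note that then
$\alpha\ne0$. The claim holds for $\xi_g$. Suppose that it holds for $f(\xi)$. Let $X'$ and $Y$ be
coordinates of norm $1$ in $\cH(\xi)$ for $f(\xi)$ and $A_\lambda^{-1}(\xi)$. Writing
$J_{d,t}=\sigma X+tH$, we have
\begin{gather*}
 (\sigma(Y)Y+tH(Y))\times X'=0,\quad\text{and hence}\quad(Y\times H(Y))\cdot X'=0.
\end{gather*}
After reduction, either $Y=X'$ as projective points, or $Y\in B(X')$. In the first case, $\xi$ has reduced
coordinates $[\lambda\alpha'+1:\beta':1]$. In the second case it has reduced coordinates $[1:v:1]$, where
$\alpha'v^{d+1}-v+\beta'=0$. Here $v\ne\infty$ because $\alpha'\ne0$, and $v\notin\bC$ because
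$\beta'\notin\bC(\alpha')$. This proves the claim.

So for $x\in\bP^2(\bC)$, the open set $\red^{-1}(x)$ contains no iterated preimage of $\xi_g$, and
$\nu_f(\red^{-1}(x))=0$ by \eqref{eq:nu}. Finally, by Lemma \ref{th:hole}(ii), the matching error for
$J_{d,t}$ is at most a positive power of $|t|$. Hence $\nu_f(\{\xi_g\})=0$, as at the end of the proof of
Theorem \ref{th:plane}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{th:models}]
A limit on a modification would push forward to a limit on $\bP^k(\bC)$. For each $n$, the coefficients of
$f_t^n$ are polynomials in $t$, so they converge projectively as $t\to0$. Thus $f_t$ converges in
$\widehat{\End}{}^k_d$, while $\mu_t$ does not converge.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCR} J.~Bochnak, M.~Coste, and M.-F.~Roy, {\em Real algebraic geometry},
Ergeb. Math. Grenzgeb. (3) 36, Springer, 1998.

\bibitem{CL} A.~Chambert-Loir, {\em Mesures et \'equidistribution sur les espaces de Berkovich},
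J. Reine Angew. Math. 595 (2006), 215--235.

\bibitem{D} L.~DeMarco, {\em Iteration at the boundary of the space of rational maps},
Duke Math. J. 130 (2005), 169--197.

\bibitem{DF} L.~DeMarco and X.~Faber, {\em Degenerations of complex dynamical systems},
Forum Math. Sigma 2 (2014), e6.

\bibitem{DO} L.~DeMarco and Y.~Okuyama, {\em Discontinuity of a degenerating escape rate},
Conform. Geom. Dyn. 22 (2018), 33--44.

\bibitem{DS} T.-C.~Dinh and N.~Sibony, {\em Dynamics in several complex variables: endomorphisms of
projective spaces and polynomial-like mappings}, Holomorphic dynamical systems,
Lecture Notes in Math. 1998, Springer, 2010, 165--294.

\bibitem{E} D.~Eisenbud, {\em Commutative algebra with a view toward algebraic geometry},
Grad. Texts in Math. 150, Springer, 1995.

\bibitem{F} C.~Favre, {\em Degeneration of endomorphisms of the complex projective space in the hybrid
space}, J. Inst. Math. Jussieu 19 (2020), 1141--1183; arXiv:1611.08490.

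\bibitem{KN} J.~Kiwi and H.~Nie, {\em Compactifications and measures for rational maps},
arXiv:2412.19651.

\bibitem{ODF} Y.~Okuyama, {\em On a degenerating limit theorem of DeMarco--Faber}, arXiv:2003.14252.

\bibitem{O} Y.~Okuyama, {\em Hybrid limits and degenerating limits for the canonical equilibrium measures
of rational functions}, arXiv:2611.39608.

\end{thebibliography}

\end{document}
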